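# Unitarity and the opacity of black hole atmospheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unitary evaporation appears to require new physics on the scale of a black hole's horizon, but it has been unclear whether any classical observable must change as a result. This paper identifies one: the amplitude $T$ for waves to escape from the near-horizon region. Assuming a smooth horizon and no prompt influence of newly created interior modes, we bound the growth of the radiation entropy in terms of $T$ and the emitted spectrum, for otherwise arbitrary dynamics. If the spectrum is Hawking's, the Page curve requires the thermally averaged transmission to be less than a quarter of its value in general relativity. For linear response with detailed balance we find the optimal bound, which lets the entropy decrease only if $2|T|^2+|R|^2<1$ in some mode, where $R$ is the reflection amplitude. An explicit Hamiltonian with soft couplings attains this bound and gives Page's rate. It leaves exterior scattering, quasinormal frequencies and the Hawking flux exactly those of Schwarzschild.

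---

Gravitational wave detectors and very long baseline interferometry (VLBI) now examine black holes on the scale of their horizons. This is also the scale on which quantum mechanics seems to demand a change in their description. For a null observation to be informative about that change, however, one needs to know the *smallest* departure from general relativity (GR) that quantum mechanics allows, and in which observable it occurs.

The demand comes from Hawking's calculation [1], in which the entropy of the radiation grows until the black hole is gone. If evaporation is unitary this entropy must return to zero, and on Page's curve [2] it does so by following the Bekenstein–Hawking entropy $S_{BH}$ of the shrinking hole. Mathur showed that small corrections to each Hawking pair cannot bring this about [3]. One response is to give up the smooth horizon [4]. Another is to keep it, and let the hole's internal states couple softly to the fields in an "atmosphere" outside, as in Giddings' nonviolent unitarization [5,6].

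Giddings' survey of astronomical tests [7] argued that such couplings could be visible, and left open whether they might instead be too weak to see. Golden-rule estimates indicate that weak couplings can transfer enough information [6,8], and that they can then make order-one changes to the scattering of horizon-sized waves [9]. Changes in scattering have been parameterized and related to waveforms [10,11]. There are also forecasts for stochastic metric fluctuations [12], and models of dissipative horizons [13]. To our knowledge, none of this work derives a minimum signal from unitarity. Mathur's theorem does give a minimum, but for the correction to the quantum state of the pairs, which an astronomer does not measure.

Here we derive a minimum for a wave amplitude. Theorem 1 shows, for arbitrary nonlinear dynamics, that unitarization without extra radiation makes the atmosphere largely opaque to outgoing waves. Theorem 2 gives the optimal bound for linear response. Theorem 3 shows that this opacity can be achieved with no change at all in scattering from outside.

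To set up the problem, use Planck units and consider a Schwarzschild black hole of radius $R_H$ and inverse temperature $\beta=4\pi R_H$. Each real partial wave of the electromagnetic or linearized gravitational field obeys

$$\partial_t^2\phi-\partial_x^2\phi+V(x)\phi=0 ,\tag{1}$$

where $x$ is the tortoise coordinate. The potential is positive and decays exponentially toward the horizon, $x\to-\infty$. At frequency $\omega$, the annihilation operator for the outgoing wave at infinity is

$$a=R_0\,a^{\rm in}+T_0\,b ,\qquad \Gamma\equiv|T_0|^2=1-|R_0|^2 .$$

Here $a^{\rm in}$ describes the wave incident from infinity and $b$ the wave rising from near the horizon. In the Unruh state [14], $a^{\rm in}$ is in its vacuum, and $b$ is in a pure two-mode state with a partner $\tilde b$ behind the horizon. By itself $b$ is thermal, with occupation number $n=1/(e^{\beta\omega}-1)$.

Write $\tau_y$ for the one-mode thermal state of mean occupation $y$. Its entropy

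$$g(y)=(y+1)\ln(y+1)-y\ln y$$

is increasing and strictly concave, with $g'(n)=\beta\omega$. We will use strong subadditivity, the Araki–Lieb inequality, and the joint convexity and monotonicity of the relative entropy $D$ (see [15]).

As in [3], divide the evaporation into steps. In a step of duration $\Delta t\gg R_H$ the hole emits a set $A$ of orthonormal wave packets $a_i$, each with a near-horizon counterpart $b_i$. We make the usual narrow-band idealization. The $b_i$ are then independent, and a sum over $i$ becomes $\Delta t\sum\int d\omega/2\pi$, with the remaining sum over partial waves. If $E$ is the radiation emitted earlier, the step changes the radiation entropy by

$$\Delta S=S(AE)-S(E)=S(A|E).$$

We make two assumptions.

**(a)** The horizon is smooth: each $b_i$ enters the atmosphere in its Unruh state with $\tilde b_i$. Being pure, this state is uncorrelated with everything else.

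**(b)** During the step, the evolution acts neither on $E$ nor on the new partners $\tilde b_i$.

The partners may take part in all later steps, so (b) is what one expects when $\Delta t$ is below the scrambling time, $\sim R_H\ln S_{BH}$ [16]. The evolution is otherwise an arbitrary quantum channel. It may be nonlinear, strongly coupled and nonlocal, and the black hole may be entangled with $E$ in any way.

Two quantities will characterize each mode. One is the outgoing occupation number $N_i=\langle a_i^\dagger a_i\rangle$. The other is the transmission amplitude, defined by adding a weak classical wave, $b_i\to b_i+\zeta_i$, and measuring the mean outgoing field:

$$T_i=\frac{\partial\langle a_i\rangle}{\partial\zeta_i}\bigg|_{\zeta=0}.\tag{2}$$

The derivative is taken at fixed $\bar\zeta_i$. Define

$$u_i=|T_i|^2n_i ,\qquad m_i=N_i-u_i .$$

Thus $u_i$ counts the Hawking quanta that are coherently transmitted, and $m_i$ counts the rest. We suppose that $\sum_i g(N_i)$ is finite. Dropping modes from $A$ changes $\Delta S$ by at most their share of this sum, so in the proofs it suffices to treat finitely many.

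**Theorem 1.** *Under (a) and (b), $m_i\ge0$ and*

$$\Delta S\ \ge\ \sum_i\big[g(N_i)-2g(m_i)\big].\tag{3}$$

*Proof.* Since the partners are spectators, we can trace them out. The state of the $b_i$ is then a mixture of coherent states $|z\rangle$. The amplitudes $z_i$ are independent circular Gaussian variables, with $\mathbb E|z_i|^2=n_i$. Let $\rho_z$ be the final state of $AE$ for input $|z\rangle$, so that the actual state is $\rho=\mathbb E\rho_z$. By (a) and (b), the marginal $\rho_z^E=\rho^E$ does not depend on $z$.

Adding $\zeta$ shifts the center of the Gaussian. Differentiating its density gives

$$T_i\,n_i=\mathbb E\big[\bar z_i\langle a_i\rangle_z\big].$$

The derivative exists because $\mathbb E|\langle a_i\rangle_z|^2\le N_i$. Expanding the product below then gives

$$\mathbb E\big\langle(a_i-T_iz_i)^\dagger(a_i-T_iz_i)\big\rangle_z=N_i-|T_i|^2n_i=m_i ,\tag{4}$$

which shows that $m_i\ge0$.

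Next let $\bar S=\mathbb E\,S(\rho_z^A)$. Joint convexity and the Araki–Lieb inequality bound the mutual information of $A$ and $E$:

$$I(A:E)=D\big(\mathbb E\rho_z\,\big\|\,\mathbb E\rho_z^A\otimes\rho^E\big)\le\mathbb E\,D\big(\rho_z\,\big\|\,\rho_z^A\otimes\rho^E\big)\le2\bar S .$$

Hence

$$\Delta S=S(\rho^A)-I(A:E)\ge S(\rho^A)-2\bar S.\tag{5}$$

Now compare with Gaussian states. Let $\sigma_z$ be $\bigotimes_i\tau_{m_i}$, displaced by $T_iz_i$ in mode $i$. Its average is $\sigma=\mathbb E\sigma_z=\bigotimes_i\tau_{N_i}$. Since

$$-\ln\tau_y=\ln(1+y)+\ln(1+1/y)\,a^\dagger a,$$

equation (4) and the definition of $N_i$ give

$$d_1\equiv\mathbb E\,D(\rho_z^A\|\sigma_z)=\sum_i g(m_i)-\bar S,\qquad d_0\equiv D(\rho^A\|\sigma)=\sum_i g(N_i)-S(\rho^A).$$

These formulas also hold when some $m_i=0$, since by (4) that mode is then in the same coherent state in $\rho_z$ and $\sigma_z$. Joint convexity gives $0\le d_0\le d_1$. The right side of (5) is therefore

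$$\sum_i\big[g(N_i)-2g(m_i)\big]+2d_1-d_0\ \ge\ \sum_i\big[g(N_i)-2g(m_i)\big].\qquad\blacksquare$$

The comparison with Gaussian states follows the extremality arguments used to estimate the capacity of optical channels from measured moments [17]. Black hole emission has previously been treated as a Gaussian channel [18], but (3) does not require it to be one.

In GR, $m_i=0$, and (3) is saturated by Hawking's entropy flux. To make the entropy fall, the atmosphere must either add quanta or replace a substantial fraction of those that GR would transmit. Adding quanta is generic in simple models, but is in tension with black hole thermodynamics, and this has motivated models that preserve the Hawking flux [19].

Suppose then that the spectrum is Hawking's, $N=\Gamma n$. Since $N\le n$, concavity gives

$$g(N)-g(m)\ge g'(N)\,u\ge\beta\omega u .$$

Each term in (3) is thus at least $2\beta\omega u-g(N)$. Define the Hawking power $P$, and two dimensionless ratios $\theta$ and $\alpha$, by

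$$P=\sum\!\int\!\frac{d\omega}{2\pi}\,\omega\Gamma n,\qquad \theta P=\sum\!\int\!\frac{d\omega}{2\pi}\,\omega|T|^2n,\qquad \alpha\beta P=\sum\!\int\!\frac{d\omega}{2\pi}\,g(\Gamma n).$$

The ratio $\theta$ is the thermally averaged transmission relative to GR. We obtain

$$\frac{dS}{dt}\ \ge\ (2\theta-\alpha)\,\beta P .\tag{6}$$

On the descending part of the Page curve, $dS/dt=dS_{BH}/dt=-\beta P$, and so

$$\theta\le\frac{\alpha-1}{2}.\tag{7}$$

Page's numerical values of $\alpha$ [2] give the following limits, rounded upward.

| Radiation | $\alpha$ | Required for $dS/dt\le0$ | Required for Page's rate |
|---|---|---|---|
| Photons and gravitons together | 1.4847 | $\theta\le0.743$ | $\theta\le0.243$ |
| Gravitons | 1.3481 | $\theta\le0.675$ | $\theta\le0.175$ |

The first line applies to a black hole of stellar mass or more, taking photons and gravitons to be the only massless particles. It does not by itself constrain gravitons, which carry only a tenth of the power. The second line follows by taking $A$ to be the gravitons. It applies if each species meets its own share of the entropy decrease, which is one form of the universality postulated in [6].

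Astronomical waves contain very many quanta, so their transmission is governed by (2) only if the response is linear. In that case more can be said. A passive linear atmosphere has the input–output relation

$$a_i=R_i\,a_i^{\rm in}+T_i\,b_i+K_i\,c_i ,\qquad |R_i|^2+|T_i|^2+|K_i|^2=1,\tag{8}$$

where the $c_i$ are canonical modes built from the black hole's degrees of freedom. Detailed balance at the Hawking temperature requires $\langle c_i^\dagger c_i\rangle=n_i$. With $a_i^{\rm in}$ in vacuum, this gives

$$N_i=(1-|R_i|^2)\,n_i,\qquad m_i=|K_i|^2n_i.$$

Everything is now fixed by the two classical amplitudes $R$ and $T$.

**Theorem 2.** *Assume (a), (b), (8) and detailed balance, with an otherwise arbitrary joint state of the $c_i$ and $E$. Then*

$$\Delta S\ge\sum_i s_i ,\qquad s=g(\nu)+g(\nu+n-N)-g(n),\tag{9}$$

*where $\nu\ge0$ solves $\nu(\nu+n-N+1)=u(n+1)$. Equality holds if the $c_i$ are thermal and purified by $E$. Moreover $s\ge g(u)-g(m)$, so the entropy can decrease only if some mode has*

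$$2|T|^2+|R|^2<1 .\tag{10}$$

*Proof.* Let $C'$ be a system that contains $E$ and purifies the state $\rho_c$ of the $c_i$. Strong subadditivity gives $\Delta S\ge S(A|C')$.

For each $i$, complete (8) to a $3\times3$ unitary transformation of $(a_i^{\rm in},b_i,c_i)$. Let $B$ consist of the two other outputs and $\tilde b_i$, for all $i$. The state of $ABC'$ is pure, so

$$S(A|C')=S(\rho_B)-S(\rho_c).$$

The map $\rho_c\mapsto\rho_B$ is a channel. Let $\sigma_B$ be the image of $\tau=\bigotimes_i\tau_{n_i}$. It is a product of Gaussian states, each invariant under the phase rotation that acts in one sense on the outputs labeled $i$ and in the opposite sense on $\tilde b_i$.

On its support, $\ln\sigma_B$ is therefore a constant plus a sum of phase-invariant quadratic forms. Their expectation values depend on $\rho_c$ only through $\langle c_i^\dagger c_i\rangle$, and so agree in $\rho_B$ and $\sigma_B$. The inequality $D(\rho_B\|\sigma_B)\le D(\rho_c\|\tau)$ then reads

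$$S(\rho_B)-S(\rho_c)\ge S(\sigma_B)-\sum_i g(n_i).$$

All these inequalities are equalities when $\rho_c=\tau$ and $E$ purifies it.

By purity, each factor of $\sigma_B$ has the entropy of the Gaussian state of $a$ and the mode $\tilde c$ that purifies $c$. That state has

$$\langle a^\dagger a\rangle=N,\qquad\langle\tilde c^\dagger\tilde c\rangle=n,\qquad|\langle a\tilde c\rangle|^2=m(n+1).$$

A two-mode squeezing transformation brings it to the form $\tau_\nu\otimes\tau_{\nu'}$. This preserves the difference of the occupations and the determinant of the covariance matrix, so

$$\nu'-\nu=n-N,\qquad(\nu+\tfrac12)(\nu'+\tfrac12)=(N+\tfrac12)(n+\tfrac12)-m(n+1).$$

Together these give $\nu(\nu'+1)=u(n+1)$, which proves (9).

Since $u\le N$, the root satisfies $\nu\le N$, and hence $\nu'\le n$. It follows that $\nu\ge u$ and $\nu'\ge n-m$. Using $g(n)\le g(n-m)+g(m)$, we find

$$s\ge g(u)+g(n-m)-g(n)\ge g(u)-g(m).$$

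A negative $s$ therefore needs $|T|^2<|K|^2$, which is (10). $\blacksquare$

The quantity $-s$ is known in quantum communication as the reverse coherent information of a thermal attenuator [20]. Its use here is to give a condition on measurable amplitudes. GR has $2|T|^2+|R|^2=1+\Gamma$. To reach (10), a mode with unchanged reflection must lose more than half its transmitted power, and a mode with unchanged transmission must more than double its absorption $1-|R|^2$.

The threshold cannot be improved. As $\beta\omega\to\infty$ at fixed $R$ and $T$, both $s$ and $g(N)-2g(m)$ equal

$$(|T|^2-|K|^2)\,n\ln(1/n)+O(n).$$

So any amplitudes satisfying (10) lower the entropy at large enough $\beta\omega$. This also shows that Theorem 1 is asymptotically sharp in that limit.

The criterion extends to rotating holes. For modes that are not superradiant, only the formula for $n$ changes. For superradiant modes, the linear relation has $b^\dagger$ and $c^\dagger$ in place of $b$ and $c$. The channel from $c$ to $a$ is then phase conjugating, and so is equivalent to a measurement followed by a state preparation [15]. Such modes are separable from all the other radiation and cannot lower its entropy. Thus (10) must hold in a non-superradiant mode.

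An important question remains. Inspiral dephasing, tidal deformation and quasinormal frequencies all probe the response to waves arriving from outside, which is encoded in $R$. One might expect that an opaque layer must reflect, particularly if it is causal, has finite thickness, and lies where $V$ is not small. This turns out not to be so.

Let $f(x,\omega)$ be the mode of (1) that behaves as $e^{-i\omega x}$ at the horizon, and let $f_0=f(x,0)$. Primes will denote $x$ derivatives. Choose any finite interval $[x_1,x_2]$, a smooth function $\lambda(x)\ge0$ supported in it, and a constant

$$\gamma\ge f_0(x_2)f_0'(x_2).\tag{11}$$

Define

$$\mu(x,\omega)=\frac{\gamma\,\lambda(x)}{\gamma-i\omega},\qquad\Lambda=\int\lambda\,dx,\qquad\Theta(\omega)=\int\mu\,dx=\frac{\Lambda\gamma}{\gamma-i\omega}.$$

**Theorem 3.** *There is a nonnegative, time-independent quadratic Hamiltonian that differs from that of (1) only by couplings, supported in $[x_1,x_2]$, to oscillators representing the black hole, and that has the following properties.*

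*(i) At all frequencies, $R=R_0$ and $T=e^{-\Theta}T_0$. For $x>x_2$ and any source point $y$, the retarded Green function is related to that of GR by*

$$G(x,y)=\exp\Big(-\int_y^\infty\mu\,dx'\Big)\,G_0(x,y).\tag{12}$$

*(ii) If the oscillators are at the Hawking temperature, all correlation functions of the field in $x>x_2$ are exactly those of the Unruh state.*

*(iii) If their thermal state is purified by $E$, equality holds in (9). With such couplings in finitely many partial waves, $\Lambda$ can be chosen to give $dS/dt=-\beta P$.*

*Proof.* We first need properties of $Y=f'/f$. The function $h=e^{i\omega x}f$ obeys

$$h(x)=1+\int_{-\infty}^x\frac{e^{2i\omega(x-y)}-1}{2i\omega}\,V(y)h(y)\,dy,\qquad h'(x)=\int_{-\infty}^xe^{2i\omega(x-y)}\,V(y)h(y)\,dy .$$

For ${\rm Im}\,\omega\ge0$, both kernels are bounded in modulus by their values at $\omega=0$, and the first also by $1/|\omega|$. Iteration shows that $h$ and $h'$ are analytic in the upper half plane and continuous up to the real axis. It also gives

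$$|h|\le f_0,\qquad|h'|\le f_0',\qquad h\to1\ \text{ as }|\omega|\to\infty .$$

Since $V>0$, both $f_0$ and $f_0'$ are positive and increasing. For real $\omega$, conservation of the Wronskian and (11) therefore give

$$\bar ff'=q-i\omega,\qquad|q|=|{\rm Re}\,\bar hh'|\le f_0f_0'\le\gamma\quad\text{for }x\le x_2 .\tag{13}$$

For ${\rm Im}\,\omega>0$, integration by parts gives

$${\rm Im}\big(\bar\omega\,\bar ff'\big)=-{\rm Im}\,\omega\int_{-\infty}^x\big(|f'|^2+V|f|^2+|\omega|^2|f|^2\big)\,dy<0 .$$

Thus neither $f$ nor $f'$ vanishes in the closed upper half plane. Also $Y=-i\omega+O(1)$ at large $|\omega|$.

Now define two response functions,

$$\chi_1=\mu/Y,\qquad\chi_2=\lambda\gamma-\mu Y .$$

They are analytic in the upper half plane, decay at least as $1/|\omega|$, and satisfy $\chi_j(-\bar\omega)=\overline{\chi_j(\omega)}$. On the real axis, (13) gives

$${\rm Im}\,\chi_1=\frac{\lambda\gamma\,\omega\,(\gamma+q)}{(\gamma^2+\omega^2)|f'|^2},\qquad{\rm Im}\,\chi_2=\frac{\lambda\gamma\,\omega\,(\gamma-q)}{(\gamma^2+\omega^2)|f|^2}.\tag{14}$$

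Both are nonnegative for $\omega>0$, which is the purpose of condition (11). The Kramers–Kronig relations then take the form

$$\chi_j(x,\omega)=\int_0^\infty\frac{\kappa_j^2(x,\Omega)\,d\Omega}{\Omega^2-(\omega+i0)^2},\qquad\kappa_j^2=\frac{2\Omega}{\pi}\,{\rm Im}\,\chi_j(x,\Omega),\tag{15}$$

with real couplings $\kappa_j$.

Introduce oscillators $Q_j(x,\Omega)$ with momenta $\Pi_j$. Let

$$p=\phi'-\int_0^\infty\kappa_1Q_1\,d\Omega,$$

and take

$$H=\frac12\int dx\,\Big\{\Pi_\phi^2+p^2+\Big(V+\lambda\frac{f_0'}{f_0}\Big)\phi^2+\int_0^\infty d\Omega\,\Big[\Pi_1^2+\Omega^2Q_1^2+\Pi_2^2+\Big(\Omega Q_2-\frac{\kappa_2\phi}{\Omega}\Big)^2\Big]\Big\}.\tag{16}$$

This is manifestly nonnegative, and the couplings vanish wherever $\lambda$ does. At $\omega=0$, (15) gives $\int\kappa_2^2\,d\Omega/\Omega^2=\lambda\gamma-\lambda f_0'/f_0$. The equations of motion are therefore

$$\ddot Q_1+\Omega^2Q_1=\kappa_1p,\qquad\ddot Q_2+\Omega^2Q_2=\kappa_2\phi,\qquad\ddot\phi=p'-(V+\lambda\gamma)\phi+\int\kappa_2Q_2\,d\Omega .$$

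Expand each field as $(2\pi)^{-1/2}\int_0^\infty d\omega\,e^{-i\omega t}(\cdots)+{\rm h.c.}$, and solve for the oscillators with retarded boundary conditions. This leaves

$$\phi'=(1+\mu/Y)\,p+\xi_1,\qquad p'=(V-\omega^2+\mu Y)\,\phi-\xi_2 .\tag{17}$$

Here $\xi_j=\sqrt{2\,{\rm Im}\,\chi_j}\;C_j(x,\omega)$, and the $C_j$ are the delta-normalized annihilation operators of the incoming free oscillators.

Consider the combination $w=f'\phi-fp$. Using $f''=(V-\omega^2)f$ and (17), we find that it obeys a first-order equation:

$$w'=-\mu\,w+f'\xi_1+f\xi_2 .\tag{18}$$

Below the layer $w$ is constant and equals $-i\sqrt{2\omega}\,b$, as in GR. Above the layer write $w=-i\sqrt{2\omega}\,b_{\rm eff}$. There the field obeys (1), and is determined by $a^{\rm in}$ and $w$. It is consequently the GR field with $b$ replaced by $b_{\rm eff}$. Integrating (18) gives

$$b_{\rm eff}=e^{-\Theta}b+\frac{i}{\sqrt{2\omega}}\int dy\;e^{-\int_y^\infty\mu\,dx'}\,\big(f'\xi_1+f\xi_2\big).$$

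From (14), $|f'|^2\,{\rm Im}\,\chi_1+|f|^2\,{\rm Im}\,\chi_2=2\omega\,{\rm Re}\,\mu$. The commutator of the second term with its adjoint is thus $\delta(\omega-\omega')$ times

$$\int dy\;2\,{\rm Re}\,\mu\;e^{-2\int_y^\infty{\rm Re}\,\mu\,dx'}=1-e^{-2\,{\rm Re}\,\Theta}.$$

We conclude that

$$b_{\rm eff}=e^{-\Theta}\,b+\sqrt{1-e^{-2\,{\rm Re}\,\Theta}}\;c,\qquad a=R_0\,a^{\rm in}+T_0\,b_{\rm eff},\tag{19}$$

where $c$ is a canonical mode made from the oscillators of frequency $\omega$. This gives the amplitudes in (i). An external source enters (17) just as $\xi_2$ does, so (18) also gives (12).

If the oscillators are at the Hawking temperature, $b$ and $c$ are independent thermal modes with the same occupation $n$. Then $b_{\rm eff}$ has the same state as $b$, which proves (ii).

If $E$ purifies the oscillators, (19) is the equality case of Theorem 2, with $N=\Gamma n$. Couple all multipoles $\ell\le\ell_*$ in this way, with a common $\Lambda$. In each coupled mode $s$ is continuous in $\Lambda$, and $|s|\le g(N)$ by the Araki–Lieb inequality and subadditivity. By dominated convergence, $dS/dt$ is continuous in $\Lambda$ as well.

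At $\Lambda=0$ the rate is Hawking's, and is positive. As $\Lambda\to\infty$ we have $u\to0$, and so

$$s\to g(n-N)-g(n)<-\beta\omega N ,$$

by strict concavity. For large enough $\ell_*$, the uncoupled multipoles contribute arbitrarily little, and the limiting rate lies below $-\beta P$. Some finite $\Lambda$ therefore gives exactly $-\beta P$. $\blacksquare$

This construction draws on three earlier ideas. The first is the exchange of Hawking modes with internal ones, as in the qubit model of Osuga and Page [21]. The second is the oscillator description of absorbing media [22]. The third is the perfectly matched layer of computational electromagnetism [23]. Here the layer is matched at every radius to the function $Y$ of the curved region beneath it, and (13) shows that this is compatible with passivity and a frequency cutoff.

The couplings are soft. They are smooth and do not reach the horizon, and their scales are set by $R_H$. For example, the odd-parity gravitational quadrupole has $f_0=(r/R_H)^3$, so a layer ending at the light ring can have $\gamma=8/R_H$. The fraction of outgoing power that the layer removes is at most $2\Lambda\gamma^2/\omega^2$. Equation (16) is, however, an effective model on a fixed background, and is not derived from a covariant microscopic theory.

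For VLBI, the model gives a definite answer to the question left open in [7]. At millimeter wavelengths, $(\omega R_H)^{-2}$ is below $10^{-27}$ for both Sgr A\* and M87\*, and the high multipoles that form an image need not be coupled at all. Entanglement can therefore be transferred at Page's rate with no visible effect on the shadow or photon ring.

For gravitational waves, the answer depends on where the source lies. By (12), all linear response outside the layer is exactly that of GR. This includes the quasinormal frequencies, Love numbers and absorption of tidal energy, and the fluxes from orbits that stay outside. The scattering correction of [10] vanishes, and the cavity response function of [11] is that of Schwarzschild. Measurements of these quantities constrain particular models, but no improvement in their precision can exclude this kind of unitarization.

A source beneath the atmosphere is different. It radiates by displacing $b$, so its signal is that of GR multiplied by $T/T_0$. With Hawking's spectrum, linear response and universality, (7) says that at least 82% of the thermally averaged graviton transmission is lost. The average is dominated by $\omega\sim1/R_H$, which is the ringdown band.

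The last part of a plunge provides such a source, and its imprint on waveforms is under active study and debate [24]. The signal is small. For a point particle plunging into Kerr, waves sourced inside the prograde light ring have at most about a tenth of the full amplitude [25]. The guaranteed effect is thus an order-one change in a subdominant part of the waveform, and that part shrinks if the atmosphere is thin. We have not estimated its detectability, or extended the numerical limits and Theorem 3 to spinning holes.

The assumptions also leave some definite alternatives. An atmosphere that saturates could block weak waves, as Theorem 1 requires, while passing astronomical ones. Firewalls violate (a). Descriptions in which the interior is encoded in the earlier radiation [26] give up the division into subsystems used here.

Finally, (b) cannot simply be dropped. With $k^2=n/(n+1)$, the mode $v=(b-k\tilde b^\dagger)/\sqrt{1-k^2}$ is in its vacuum in the Unruh state. Suppose the emitted mode is $a=\sqrt{1-k^2}\,v+kc$, where $c$ is thermal with occupation $n+1$ and is purified by $E$. Then $T=1$ and $N=n$, yet $\Delta S=g(1)-g(n+1)<0$. This example evades the bound by promptly transmitting signals from behind the horizon.

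To summarize, under assumptions (a) and (b), a black hole that returns its information without emitting extra radiation must block an order-one fraction of the weak, horizon-sized waves that GR would let out. It need not scatter incident waves any differently. Among gravitational wave tests, those that could rule out soft unitarization with linear response and universal couplings are therefore the ones sensitive to emission from within or beneath the atmosphere, and (7) and (10) give the thresholds they would have to reach.
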